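\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
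\newcommand{\LE}{\mathop{\mathbf{E}}\nolimits}
\newcommand{\LP}{\mathop{\mathbf{Pr}}\nolimits}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\dist}{\mathrm{dist}}

\title{Gowers Norm, Overlays, and Parameter Estimation over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a fixed finite field and $\Sigma$ a finite alphabet. We define metrics on functions $\K^n\to\Sigma$ by combining the Gowers norm with \emph{overlays}, which are correspondences between two vector spaces that nearly preserve the distribution of random subspaces. We prove that a linear-invariant parameter is constant-query estimable if and only if it is continuous for these metrics, and if and only if it can be approximated by the maximum of a local average over auxiliary colorings. This corrects and extends a characterization of Yoshida for affine-invariant parameters over prime fields, whose sufficiency direction we show to be false. We give three applications to linear-invariant properties over every finite field: testability implies distance estimation, nondeterministic testability implies testability, and subspace-hereditary properties are testable with one-sided error. The last result was proved by Tidor and Zhao for prime fields.
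\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a finite field $\K$ of order $q$ and characteristic $p$, and a finite alphabet $\Sigma$. We consider functions $f:V\to\Sigma$ with $V=\K^n$, and write $\dim f=n$. A \emph{$k$-frame} of $V$ is a tuple $x\in V^k$, not necessarily linearly independent. The \emph{restriction} of $f$ to $x$ is
\[
f[x]:\K^k\to\Sigma,\qquad f[x](t)=f(t\cdot x),\qquad t\cdot x=t_1x_1+\dots+t_kx_k .
\]
In particular, for a single point $x$, the pattern $f[x]\in\Sigma^{\K}$ lists the values of $f$ on the multiples of $x$.

A \emph{parameter} $\pi$ assigns a number in $[0,1]$ to every such function. It is \emph{linear-invariant} if $\pi(f\circ A)=\pi(f)$ for all linear bijections $A$, and \emph{affine-invariant} if this holds for all affine bijections. We call $\pi$ \emph{(obliviously constant-query) estimable} if for every $\epsilon>0$ there are an integer $k$ and a rule with the following property. For every $f$ of sufficiently large dimension, the rule receives $f[x]$ for a uniformly random linearly independent $k$-frame $x$, and outputs $\pi(f)\pm\epsilon$ with probability at least $2/3$. Smaller inputs can be read in full. For affine-invariant parameters, sampling affine subspaces gives the same notion (Section~\ref{sec:char}). Our aim is to determine which parameters are estimable.

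For Boolean functions over $\Fp$, Yoshida~\cite{Y16} approached this question through a metric on ultralimits. On finite functions his metric is
\[
\upsilon^d(f,g)=\inf_{A,B}\|f\circ A-g\circ B\|_{U^d},
\]
where $\|\cdot\|_{U^d}$ is the Gowers norm and $A,B$ are affine surjections from a common space. His main theorem states that an affine-invariant parameter is estimable if and only if it converges along every sequence that converges in all the metrics $\upsilon^d$. This condition turns out not to be sufficient.

\begin{proposition}\label{pro:counter}
For every prime $p$ there is an affine-invariant parameter of Boolean functions over $\Fp$ that is Lipschitz with respect to $\upsilon^3$ and is not estimable.
\end{proposition}

The obstruction comes from quadratic forms $Q,Q'$ of large but different ranks. They look alike on random subspaces, and no affine change of variables aligns them. They are, however, aligned by the variety $\{(x,y):Q(x)=Q'(y)\}$. This suggests allowing nonlinear correspondences.

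\begin{definition}[Overlay]
An \emph{overlay} of $V$ and $W$ is a nonempty set $S\subseteq V\times W$ closed under scalar multiplication. A \emph{$d$-frame of $S$} is a pair $(x,y)\in V^d\times W^d$ with $(t\cdot x,t\cdot y)\in S$ for all $t\in\K^d$. Choose such a frame uniformly at random. The \emph{distortion} $\dis_d(S)$ is the statistical distance of $x$ from uniform plus that of $y$ from uniform. Functions $f$ on $V$ and $g$ on $W$ \emph{agree along} $S$ if $f(x)=g(y)$ for all $(x,y)\in S$.
\end{definition}

For $\sigma\in\Sigma^\K$, let $f^\sigma:V\to\{0,1\}$ be the indicator of $\{x:f[x]=\sigma\}$. For functions on the same domain put
\[
\gamma^d(f,g)=\max_\sigma\|f^\sigma-g^\sigma\|_{U^d}.
\]
The \emph{overlay metric} $\delta^d$ is the largest pseudometric on the set of all $\Sigma$-valued functions such that $\delta^d(f,g)\le\gamma^d(f,g)$ when the domains coincide, and $\delta^d(f,g)\le\dis_d(S)$ when $f$ and $g$ agree along $S$. The graph of a linear surjection $A$ has distortion zero. Hence $f$ is at distance zero from its \emph{blow-up} $f\circ A$, and $\delta^d\le1$. Our main result is the following.

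\begin{theorem}\label{the:main}
For every finite field and alphabet, the following are equivalent for a linear-invariant parameter $\pi$.
\begin{itemize}
\itemsep=0pt
\item[(a)] $\pi$ is estimable.
\item[(b)] $\pi(f_i)$ converges whenever $\dim f_i\to\infty$ and $(f_i)$ is Cauchy in $\delta^d$ for every $d$.
\item[(c)] For every $\epsilon>0$ there are $d,n_0$ and $\eta>0$ such that functions $f,g$ of dimension at least $n_0$ satisfy $|\pi(f)-\pi(g)|\le\epsilon$ whenever $\gamma^d(f,g)\le\eta$, and also whenever they agree along an overlay $S$ with $\dis_d(S)\le\eta$.
\item[(d)] For every $\epsilon>0$ there are a finite alphabet $\Sigma'$, integers $k,n_0$, and a map $\phi:(\Sigma\times\Sigma')^{\K^k}\to[0,1]$ such that every $f:V\to\Sigma$ with $\dim f\ge n_0$ satisfies
\[
\Bigl|\pi(f)-\max_{g:V\to\Sigma'}\E_{x\in V^k}\phi\bigl((f,g)[x]\bigr)\Bigr|\le\epsilon .
\]
\end{itemize}
\end{theorem}

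Condition (b) is the corrected form of Yoshida's criterion, now for linear-invariant parameters over all finite fields. Condition (d) has no counterpart in~\cite{Y16}. It says that optimizing over a global coloring preserves estimability. For example, the least density of monochromatic copies of a fixed linear configuration, over all $r$-colorings of $f^{-1}(1)$, is estimable. Corollary~\ref{cor:adaptive} gives the corresponding characterization for algorithms that are not oblivious.

Let $\mu_k(f)$ be the law of $f[x]$ for uniform $x\in V^k$. Let $\rho_k(f,g)$ be the statistical distance between $\mu_k(f)$ and $\mu_k(g)$, and put $\rho=\sum_{k\ge1}2^{-k}\rho_k$. Condition (d) rests on the fact that colorings can be transferred between functions with similar statistics.

\begin{theorem}[Lifting]\label{the:lifting}
For all alphabets $\Sigma,\Sigma'$ and $\epsilon>0$ there are $\eta>0$ and $n_0$ with the following property. Let $f:V\to\Sigma$ and $\tilde f:W\to\Sigma$ satisfy $\rho(f,\tilde f)\le\eta$ and $\dim f\ge n_0$. Then for every $\tilde g:W\to\Sigma'$ there is $g:V\to\Sigma'$ with $\rho((f,g),(\tilde f,\tilde g))\le\epsilon$.
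\end{theorem}

The proof approximates $f$ by a system of polynomials that we call \emph{closed}. The entire table of values of such a system on $V$ occurs with positive probability as a random restriction of its own limit. We condition a sample of the limit on this event and read off a coloring of $V$. Closed systems are constructed directly from two theorems of Tao and Ziegler, and the construction is the same for all finite fields. We use compactness throughout and obtain no explicit query bounds.

\subsection{Applications to property testing}

Let $\dist(f,\caP)$ be the least fraction of values of $f$ that must be changed to satisfy a property $\caP$, or $1$ if this is impossible. We say that $f$ is \emph{$\epsilon$-far} from $\caP$ if $\dist(f,\caP)\ge\epsilon$. A property is \emph{testable} if for every $\epsilon>0$ an oblivious rule as above distinguishes members from $\epsilon$-far functions with probability at least $2/3$. It is \emph{nondeterministically testable} if it equals $\{f:(f,g)\in\caQ\text{ for some }g\}$ for a testable linear-invariant property $\caQ$ over an alphabet $\Sigma\times\Sigma'$.

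\begin{theorem}\label{the:testing}
Over every finite field, if a linear-invariant property $\caP$ is testable, or only nondeterministically testable, then $\dist(\cdot,\caP)$ is estimable. In particular, nondeterministically testable properties are testable.
\end{theorem}

A linear-invariant property is \emph{subspace-hereditary} if it is preserved by restriction to linear subspaces. The same conditioning argument shows that these properties have one-sided testers.

\begin{theorem}\label{the:hereditary}
Let $\caH$ be a subspace-hereditary property over any finite field. For every $\epsilon>0$ there is $k$ such that, if $\dim f\ge k$ and $f$ is $\epsilon$-far from $\caH$, then the restriction of $f$ to a random $k$-dimensional subspace violates $\caH$ with probability at least $2/3$.
\end{theorem}

A property invariant under $\K$-linear bijections need not be invariant under $\Fp$-linear ones, so the theorem for prime fields does not apply directly.

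\subsection{Related work}

\paragraph{Testing invariant properties:}
Bhattacharyya, Fischer, Hatami, Hatami and Lovett~\cite{BFHHL} proved that locally characterized affine-invariant properties over $\Fp$ are testable. For affine-invariant properties over $\Fp$, Hatami and Lovett~\cite{HL} showed that testing implies distance estimation, and Yoshida~\cite{Y14} characterized two-sided testability through decomposition theorems. The latter is the closest predecessor of condition (c), and our counterexample does not concern it. Bhattacharyya and Bhowmick~\cite{BB} extended~\cite{BFHHL} to non-prime fields, and remarked without proof that~\cite{HL,Y14} extend as well. All these results assume affine invariance.

Bhattacharyya, Grigorescu and Shapira~\cite{BGS} conjectured that subspace-hereditary properties are testable. Fox, Tidor and Zhao~\cite{FTZ} treated patterns of complexity one over finite fields, and Tidor and Zhao~\cite{TiZ} proved the conjecture over prime fields. Our use of the patterns $f[x]$ on lines is their projectivization. To our knowledge, Theorems~\ref{the:main} and~\ref{the:lifting}, and Theorem~\ref{the:testing} in this generality, are new even over $\mathbb{F}_2$, and Theorem~\ref{the:hereditary} is new for non-prime fields.

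\paragraph{Graph limits:}
Overlays are modeled on the fractional overlays that define the cut distance in the work of Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi~\cite{BCLSV}, who also characterized estimable graph parameters. The graph analogues of Theorem~\ref{the:testing} are due to Fischer and Newman~\cite{FN} and to Lov\'asz and Vesztergombi~\cite{LV}. Carenini and Seth~\cite{CS} recently obtained the former with polynomial loss. The idea of repairing an object by sampling from its limit, used for Theorem~\ref{the:hereditary}, comes from Lov\'asz and Szegedy~\cite{LS}; see also Austin and Tao~\cite{AT}.

\paragraph{Function limits and polynomials:}
Limit objects for functions on groups were constructed by Szegedy~\cite{Sz} and, for $\mathbb{F}_2^n$, by Candela, Gonz\'alez-S\'anchez and Szegedy~\cite{CGS}. We do not need such a representation. Closed systems play the role of the regular factors of Green and Tao~\cite{GT} and of~\cite{BFHHL}. Lemma~\ref{lem:bias} is a non-classical version of a theorem of Kaufman and Lovett~\cite{KL}, and Lemma~\ref{lem:closed}(ii) is a form of the universality of high-rank polynomials studied by Kazhdan and Ziegler~\cite{KZ}. Proposition~\ref{pro:counter} is related to the lower bound of Grigorescu, Wimmer and Xie~\cite{GWX} for testing isomorphism to the inner product function.

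\subsection{Organization}
Section~\ref{sec:pre} collects the background. Section~\ref{sec:closed} develops closed systems of polynomials, and Section~\ref{sec:lifting} proves the lifting theorem. Section~\ref{sec:metric} studies the overlay metric and gives the counterexample. Theorem~\ref{the:main} is proved in Section~\ref{sec:char}, and the applications in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

The distances $\rho_k$ increase with $k$, so $2^{-k}\rho_k\le\rho\le\rho_k+2^{-k}$. A random $k$-frame of $\K^n$ is linearly dependent with probability at most $q^{k-n}$. Fix a set $\Lambda_k\subseteq\K^k$ containing one nonzero vector from each line through the origin. Note that $f[x]=h$ if and only if $f[t\cdot x]=h[t]$ for all $t\in\Lambda_k$. We write $\e(\theta)=e^{2\pi i\theta}$ and $\bbU_d=p^{-d}\bbZ/\bbZ$.

\subsection{Higher order Fourier analysis}

The notions here depend only on the additive group of $V$, which is a vector space over $\Fp$. For $F:V\to\mathbb{C}$ let $\Delta_hF(x)=F(x+h)\overline{F(x)}$, and define the Gowers norm by
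\[
\|F\|_{U^d}^{2^d}=\E_{x,h_1,\dots,h_d}\Delta_{h_1}\cdots\Delta_{h_d}F(x).
\]
It is a seminorm, it increases with $d$, and $\|F\|_{U^1}=|\E F|$. If $|F|\le1$, then $\|F\|_{U^d}^{2^d}\le\E|F|$.

For $P:V\to\mathbb{R}/\bbZ$ let $D_hP(x)=P(x+h)-P(x)$. We call $P$ a (non-classical) \emph{polynomial of degree at most $d$} if all its $(d+1)$-fold derivatives vanish. Then $P-P(0)$ takes values in $\bbU_d$~\cite[Lemma~1.7]{TZ}, and multiplication by $\e(P)$ preserves the $U^{d+1}$ norm.

\begin{theorem}[Theorems 1.11 and 1.20 of~\cite{TZ}]\label{the:TZ}
For every $p$, $d\ge1$ and $\epsilon>0$ there are $c>0$ and $r$ such that the following hold on every finite vector space over $\Fp$.
\begin{itemize}
\itemsep=0pt
\item[(i)] If $|F|\le1$ and $\|F\|_{U^d}>\epsilon$, then $|\E F\e(-P)|\ge c$ for a polynomial $P$ of degree less than $d$.
\item[(ii)] If $P$ has degree at most $d$ and $\|\e(P)\|_{U^d}>\epsilon$, then $P$ is a function of at most $r$ polynomials of degree less than $d$.
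\end{itemize}
\end{theorem}

The next two lemmas are standard.

\begin{lemma}[Counting]\label{lem:count}
Let $d\ge q^k$, and let $F_t,G_t:V\to[0,1]$ for $t\in\Lambda_k$. Then
\[
\Bigl|\E_{x\in V^k}\prod_tF_t(t\cdot x)-\E_{x\in V^k}\prod_tG_t(t\cdot x)\Bigr|\le q^k\max_t\|F_t-G_t\|_{U^d}.
\]
In particular, $\rho_k(f,g)\le C_k\gamma^d(f,g)$ with $C_k=q^k|\Sigma|^{q^k}$.
\end{lemma}
\begin{proof}
By telescoping, it suffices to show $|\E\prod_tH_t(t\cdot x)|\le\|H_s\|_{U^d}$ for $|H_t|\le1$ and $s\in\Lambda_k$. For each $t\ne s$ choose $u_t\in\K^k$ with $t\cdot u_t=0$ and $s\cdot u_t=1$. Replace $x$ by $x+\sum_{t\ne s}u_ty_t$ with independent uniform $y_t\in V$. The factor $H_t$ now does not depend on $y_t$, while $H_s$ is evaluated at $s\cdot x+\sum_ty_t$. One application of Cauchy--Schwarz for each $y_t$ gives the bound.
\end{proof}

\begin{lemma}[Sampling]\label{lem:sample}
As $m\to\infty$, we have $\E_{x\in V^m}\rho(f,f[x])\to0$, uniformly in $V$ and $f:V\to\Sigma$.
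\end{lemma}
\begin{proof}
Fix $h:\K^k\to\Sigma$. The number $\mu_k(f[x])(h)$ is the probability that $f[s_1\cdot x,\dots,s_k\cdot x]=h$ for uniform $s_1,\dots,s_k\in\K^m$. If two tuples $s,s'$ are jointly linearly independent, the corresponding frames of $V$ are uniform and independent. Thus the mean square deviation of $\mu_k(f[x])(h)$ from $\mu_k(f)(h)$ is at most $q^{2k-m}$.
\end{proof}

\subsection{Function limits}

Fix a non-principal ultrafilter $\omega$ on $\mathbb{N}$. A statement holds for \emph{most} $i$ if it holds on a set in $\omega$. A \emph{limit space} $\bfV$ is a sequence of spaces $V_i=\K^{n_i}$, and it is \emph{growing} if $n_i\to\infty$ along $\omega$. A \emph{function limit} $\bff$ on $\bfV$ is a sequence of functions $f_i$ on $V_i$ with values in a fixed finite alphabet. It is enough to define $f_i$ for most $i$. We write $\bff(0)$ for the value of $f_i(0)$ for most $i$.

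The symbols $\LE$ and $\LP$ denote limits along $\omega$ of averages and probabilities over $V_i^k$. Norms and the quantities $\mu_k,\rho,\gamma^d$ are extended to limits in the same way. We write $\bff\sim\bfg$ if $\mu_k(\bff)=\mu_k(\bfg)$ for all $k$; the two limit spaces may differ. The following facts are immediate.
\begin{itemize}
\itemsep=0pt
\item $\mu_k(\bff)$ is invariant under $\mathrm{GL}_k(\K)$, and every pattern in its support has the form $f_i[x]$.
\item Under $\mu_{k+l}(\bff)$, the restrictions to $\K^k\times0$ and $0\times\K^l$ are independent, with laws $\mu_k(\bff)$ and $\mu_l(\bff)$.
\item For a fixed map $\phi$, the $U^d$ norm of $x\mapsto\phi(\bff[x])$ depends only on $\mu_{d+1}(\bff)$.
\end{itemize}

\begin{lemma}[Amalgamation]\label{lem:amalgam}
Let $(\bff,\bfg)$ and $(\tilde\bff,\tilde\bfh)$ be function limits with $\bff\sim\tilde\bff$. There is a function limit $(\bar\bff,\bar\bfg,\bar\bfh)$ with $(\bar\bff,\bar\bfg)\sim(\bff,\bfg)$ and $(\bar\bff,\bar\bfh)\sim(\tilde\bff,\tilde\bfh)$.
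\end{lemma}
\begin{proof}
For each $m$, couple $\mu_m(\bff,\bfg)$ and $\mu_m(\tilde\bff,\tilde\bfh)$ so that their first components coincide. This gives a random triple $(\bar f_m,\bar g_m,\bar h_m)$ on $\K^m$. By Lemma~\ref{lem:sample}, the expectation of
\[
\rho\bigl((\bar f_m,\bar g_m),(\bff,\bfg)\bigr)+\rho\bigl((\bar f_m,\bar h_m),(\tilde\bff,\tilde\bfh)\bigr)
\]
tends to zero. For each $m$, fix an outcome for which this sum is at most its expectation.
\end{proof}

\section{Closed factors}\label{sec:closed}

A \emph{limit polynomial} is a sequence of polynomials on the spaces $V_i$ of bounded degree. We say that one sequence of functions \emph{is a function of} finitely many others if, for most $i$, any two points at which the latter agree give the same value of the former. No exceptional points are allowed.

\subsection{Biased polynomials}

\begin{lemma}\label{lem:bias}
If $\bfR$ is a limit polynomial with $\LE\e(\bfR)\ne0$, then $\bfR$ is a function of finitely many derivatives $(D_{h_i}R_i)_i$.
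\end{lemma}
\begin{proof}
For $F:V\to\mathbb{C}$ define the seminorm
\[
N_m(F)=\E_H\max_{x\in V}\bigl|\E_{s\in\Fp^m}F(x+Hs)-\E F\bigr|,
\]
where $H:\Fp^m\to V$ is a uniformly random $\Fp$-linear map. We claim that $\lim_{m\to\infty}\lim_\omega N_m(\e(R_i))=0$ for every limit polynomial $\bfR$. We use induction on a bound $j$ for the degree, the case $j=0$ being trivial.

Suppose $\|\e(\bfR)\|_{U^j}>0$. By Theorem~\ref{the:TZ}(ii) and Fourier expansion, for most $i$ the function $\e(R_i)$ is a linear combination of boundedly many phases of degree less than $j$, with coefficients of modulus at most one. The claim follows by induction.

Suppose $\|\e(\bfR)\|_{U^j}=0$, so that $\LE\e(\bfR)=0$. A $j$-fold derivative of $R_i$ does not depend on the base point. Hence, for every $x$,
\[
|\E_s\e(R_i(x+Hs))|\le\|\e(R_i(x+H\,\cdot))\|_{U^j}=\|\e(R_i\circ H)\|_{U^j}.
\]
Linearly independent directions in $\Fp^m$ are mapped by $H$ to independent uniform directions. Therefore $\E_H\|\e(R_i\circ H)\|_{U^j}^{2^j}\le\|\e(R_i)\|_{U^j}^{2^j}+p^{j-m}$, and the claim follows.

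Now let $b=\LE\e(\bfR)\ne0$, let $\bfR$ have degree at most $j\ge1$, and put $c=|b|\,|1-\e(p^{-j})|/3$. By the claim there are $m$ and maps $H_i$ such that, for most $i$, the average $\E_s\e(R_i(x+H_is))$ is within $c$ of $b$ for every $x$. Suppose that the $p^m$ derivatives $D_{H_is}R_i$ agree at $x$ and $x'$. Then $\theta=R_i(x')-R_i(x)$ equals $R_i(x'+H_is)-R_i(x+H_is)$ for all $s$. So the averages at $x$ and $x'$ differ by the factor $\e(\theta)$, and $|b|\,|1-\e(\theta)|\le2c$. Since $\theta\in\bbU_j$, we get $\theta=0$.
\end{proof}

\subsection{Closure and its consequences}

A \emph{factor} of degree $d$ on $\bfV$ is a finite list $\bfP=(\bfP^{(1)},\dots,\bfP^{(C)})$ of limit polynomials vanishing at $0$. Each $\bfP^{(s)}$ is assigned a \emph{level} in $\{1,\dots,d\}$ that is at least its degree. We regard $\bfP$ as a function limit $(P_i)$ with alphabet $\bbU_d^C$. For $\alpha:\K^k\to\bbU_d^C$, let $\alpha^{<j}$ and $\alpha^{\le j}$ consist of the components of the indicated levels.

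A \emph{$j$-form} in $k$ variables is an expression
\[
R(\alpha)=\sum_{s\text{ of level }j}\ \sum_{t\in\K^k}c_{s,t}\,\alpha^{(s)}(t),\qquad c_{s,t}\in\bbZ/p^d\bbZ .
\]
We abbreviate $R(\bfP[x])$ to $R(x)$. For a linear map $T:\K^k\to\K^l$, the $j$-form $R^T(\beta)=R(\beta\circ T)$ in $l$ variables is obtained from $R(x)$ by a linear substitution.

\begin{definition}[Closed factor]
A $j$-form $R$ is \emph{determined} if $R(x)$ is a function of $\bfP^{<j}[x]$. It is \emph{free} if $\LE_x\e(R(x))\phi(\bfP^{<j}[x])=0$ for every $\phi$. The factor $\bfP$ is \emph{closed} if, for all $j$, every $j$-form in any number of variables is determined or free.
\end{definition}

Determined $j$-forms are preserved by addition and substitution, and no form is both determined and free.

Forms in many variables reduce to forms in $d$ variables. Indeed, if $F$ is a polynomial of degree at most $d$, then
\[
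F(u_1+\dots+u_k)=\sum_{|I|\le d}\Bigl(\prod_{a\in I}D_{u_a}\Bigr)F(0)=\sum_{|I|\le d}c_I\,F\Bigl(\sum_{a\in I}u_a\Bigr),
\]
where $I\subseteq\{1,\dots,k\}$ and the integers $c_I$ depend only on $k,d,I$. Write the projection of $\K^k$ onto the coordinates in $I$ as $T_I'T_I$, with $T_I:\K^k\to\K^d$ and $T_I':\K^d\to\K^k$. For every $\alpha$ whose components are polynomials of degree at most $d$, we obtain
\begin{equation}\label{eq:reduce}
R(\alpha)=\sum_{|I|\le d}c_I\,R^{T_I}(\alpha\circ T'_I).
\end{equation}

\begin{lemma}\label{lem:closure}
Every factor is contained in a closed factor.
\end{lemma}
\begin{proof}
Let the factor have degree $d$. Call a function on $\bfV^k$ \emph{$j$-low} if it is a function of finitely many maps $x\mapsto\bfQ(t\cdot x)$, where $t\in\K^k$ and $\bfQ$ is a limit polynomial on $\bfV$ of degree less than $j$.

For $j=d,d-1,\dots,1$ in turn, consider the finitely many $j$-forms in $d$ variables. For each one that is $j$-low, add polynomials $\bfQ$ witnessing this, normalized to vanish at $0$, at level $j-1$. For $j=1$ these polynomials are zero and nothing is added. The $j$-forms do not change during or after stage $j$. So in the final factor $\bfP$, every $j$-low $j$-form in $d$ variables is determined. Substitution preserves being $j$-low, so by~\eqref{eq:reduce} this holds in any number of variables.

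It remains to show that a $j$-form $R$ that is not free is $j$-low. By Fourier expansion there is an integer combination $R'(x)$ of maps $\bfP^{(s)}(t\cdot x)$ of levels less than $j$ with $\LE\e(R+R')\ne0$. By Lemma~\ref{lem:bias}, applied on $\bfV^k$, the polynomial $R+R'$ is a function of finitely many derivatives $D_h(R+R')$. Each of these is a combination of maps $(D_{t\cdot h}\bfP^{(s)})(t\cdot x)$ with $s$ of level at most $j$, and hence is $j$-low. Since $R'$ is $j$-low, so is $R$.
\end{proof}

The next lemma contains everything we need about closed factors. The point of (ii) is that one set of indices $i$ works for all $k$, including $k=n_i$.

\begin{lemma}\label{lem:closed}
Let $\bfP$ be a closed factor on $\bfV$, and let $X_k$ be the support of $\mu_k(\bfP)$.
\begin{itemize}
\itemsep=0pt
\item[(i)] $\mu_k(\bfP)$ is uniform on $X_k$.
\item[(ii)] For most $i$, we have $P_i[x]\in X_k$ for all $k$ and all $x\in V_i^k$. In particular, $P_i\in X_{n_i}$.
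\item[(iii)] Let $(\bar\bfP,\bar\bfh)$ be any function limit with $\bar\bfP\sim\bfP$. Let $a\in X_n$, and draw $(\alpha,h)$ from $\mu_n(\bar\bfP,\bar\bfh)$ conditioned on $\alpha=a$. For every linearly independent $k$-frame $x$ of $\K^n$, the law of $h[x]$ is the conditional law of $\bar\bfh[y]$ given $\bar\bfP[y]=a[x]$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\bfP$ have degree $d$. For most $i$, the set $\{P_i[y]:y\in V_i^d\}$ equals one fixed set $Y$. Let $Z_k$ consist of the patterns $\alpha$ on $\K^k$ whose components are polynomials of degree at most $d$ and which satisfy $\alpha\circ T\in Y$ for all linear $T:\K^d\to\K^k$. For the same indices $i$, we have $P_i[x]\in Z_k$ for all $k$ and $x$.

If $R$ is a determined $j$-form in $k$ variables, then each $R^{T_I}(\beta)$ is a function of $\beta^{<j}$ on $Y$. By~\eqref{eq:reduce}, $R(\alpha)$ is a function of $\alpha^{<j}$ on $Z_k$. Let $r_j>0$ be the fraction of $j$-forms in $k$ variables that are determined. For $\alpha\in Z_k$, orthogonality of characters gives
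\[
\LP_x\bigl[\bfP^{\le j}[x]=\alpha^{\le j}\bigr]=\E_R\LE_x\,1\bigl[\bfP^{<j}[x]=\alpha^{<j}\bigr]\,\e(R(x)-R(\alpha))=r_j\LP_x\bigl[\bfP^{<j}[x]=\alpha^{<j}\bigr].
\]
Here the free forms contribute zero, and for a determined form the phase equals $1$ on the indicated event. Thus $\mu_k(\bfP)(\alpha)=r_1\cdots r_d$ for every $\alpha\in Z_k$. Hence $X_k=Z_k$, which proves (i) and (ii).

For (iii), let $y$ denote a $k$-frame and $z$ an $(n-k)$-frame. We claim that for every function $\phi$ of patterns on $\K^n$ there is $\psi$ such that
\begin{equation}\label{eq:average}
\LE_y\bigl|\E_z\phi(\bfP[y,z])-\psi(\bfP[y])\bigr|^2=0 .
\end{equation}
We prove this for $\phi$ depending only on the levels at most $j$, by induction on $j$. The case $j=0$ is trivial. By Fourier expansion we may assume $\phi(\alpha)=\e(R(\alpha))\phi'(\alpha^{<j})$ for a $j$-form $R$. Since $R(y,0)$ is a function of $\bfP[y]$, we may subtract it and assume $R(y,0)=0$. If $R$ is determined, the induction hypothesis applies. Otherwise the $j$-form $R(y,z)-R(y,z')$ is not determined, because substituting $z'=0$ gives $R$. It is therefore free, and
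\[
\LE_y\bigl|\E_z\phi(\bfP[y,z])\bigr|^2=\LE_{y,z,z'}\e\bigl(R(y,z)-R(y,z')\bigr)\,\phi'(\bfP^{<j}[y,z])\,\overline{\phi'(\bfP^{<j}[y,z'])}=0 .
\]
So $\psi=0$ works, and the claim is proved.

After expanding the square, the left side of~\eqref{eq:average} depends only on $\mu_{2n-k}(\bfP)$. Hence~\eqref{eq:average} also holds for $\bar\bfP$. By $\mathrm{GL}_n$-invariance, assume that $x$ consists of the first $k$ basis vectors. Take $\phi$ to be the indicator of $a$. Then, for every pattern $b$,
\[
\LP_{y,z}\bigl[\bar\bfP[y,z]=a,\ \bar\bfh[y]=b\bigr]=\psi(a[x])\,\LP_y\bigl[\bar\bfP[y]=a[x],\ \bar\bfh[y]=b\bigr].
\]
Normalizing over $b$ proves (iii).
\end{proof}

\subsection{Decomposition and rounding}

The group $\K^\times$ acts on patterns on a line by $(\lambda\sigma)(s)=\sigma(\lambda s)$, so that $f[\lambda x]=\lambda f[x]$. A \emph{kernel} from an alphabet $A$ to $\Sigma$ is a family of distributions $\kappa(\cdot\mid a)$ on $\Sigma^\K$, indexed by $a\in A^\K$, with two properties. First, $\kappa(\lambda\sigma\mid\lambda a)=\kappa(\sigma\mid a)$. Second, all patterns $\sigma$ in the supports have the same value $\sigma(0)=s_0$.

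For function limits $\bff,\bfh$ on one space, the conditional law of $\bff[x]$ given $\bfh[x]=a$ is a kernel. When $a$ has probability zero, we use the point mass at the constant pattern $\bff(0)$. If $\bfh$ is a factor $\bfP$, we write $\bff^\sigma_\bfP(x)=\kappa(\sigma\mid\bfP[x])$. This is the conditional expectation of $\bff^\sigma$ given $\bfP[x]$. We call $\bfP$ \emph{$\eta$-complete} for $\bff$ if $\|\bff^\sigma_\bfQ-\bff^\sigma_\bfP\|_2\le\eta$ for all $\sigma$ and all factors $\bfQ\supseteq\bfP$, of any degree.

\begin{lemma}[Decomposition]\label{lem:complete}
For every $\bff$ and $\eta>0$, each factor is contained in a closed factor that is $\eta$-complete for $\bff$. Given $d$ and $\epsilon>0$, if $\eta$ is small enough, then every $\eta$-complete $\bfP$ satisfies
\[
\bigl\|(\bff^\sigma-\bff^\sigma_\bfP)\,\phi(\bfP[\cdot])\bigr\|_{U^d}\le\epsilon\qquad\text{for all $\sigma$ and all $|\phi|\le1$.}
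\]
\end{lemma}
\begin{proof}
The energy $\sum_\sigma\|\bff_\bfP^\sigma\|_2^2$ lies in $[0,1]$ and does not decrease when $\bfP$ is enlarged. Choose a factor whose energy is within $\eta^2$ of the supremum, adjoin the given factor, and apply Lemma~\ref{lem:closure}. The result is $\eta$-complete by Pythagoras' theorem.

Suppose the displayed norm exceeds $\epsilon$. By Theorem~\ref{the:TZ}(i), the function inside it has correlation at least $c=c(p,d,\epsilon)$ with $\e(\bfR)$, for a limit polynomial $\bfR$ that we may take to vanish at $0$. For $\bfQ=(\bfP,\bfR)$, this correlation is at most $\|\bff^\sigma_\bfQ-\bff^\sigma_\bfP\|_2\le\eta$. This is impossible when $\eta<c$.
\end{proof}

We next turn a kernel into an actual function, using polynomials as the source of randomness.

\begin{lemma}[Rounding]\label{lem:round}
Let $\bfh$ be a function limit with alphabet $A$ on a growing space, and let $\kappa$ be a kernel from $A$ to $\Sigma$. For all $d$ and $\epsilon>0$ there are a factor $\bfR$ and a map $\Gamma$ such that $\bfg(x)=\Gamma((\bfh,\bfR)[x])$ satisfies
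\[
\bigl\|\bfh^a\,(\bfg^\sigma-\kappa(\sigma\mid a))\bigr\|_{U^d}\le\epsilon\qquad\text{for all }a\in A^\K,\ \sigma\in\Sigma^\K .
\]
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of maps $r:\K\to\Fp^m$ with $r(0)=0$. The group $\K^\times$ acts freely on the injective ones; let $\Omega_0$ be a set of orbit representatives. For each $a$, choose a map $G(a,\cdot)$ from $\Omega_0$ to the support of $\kappa(\cdot\mid a)$ that takes each value $\sigma$ with frequency $\kappa(\sigma\mid a)\pm1/|\Omega_0|$. Extend it by $G(\lambda a,\lambda r)=\lambda G(a,r)$. For non-injective $r$, let $G(a,r)$ be the constant pattern $s_0$. If $m$ is large, then $\kappa'(\sigma\mid a)=\Pr_{r\in\Omega}[G(a,r)=\sigma]$ is within $\epsilon$ of $\kappa(\sigma\mid a)$. Put $\Gamma(a,r)=G(a,r)(1)$. For any $R_i:V_i\to\Fp^m$ with $R_i(0)=0$, the resulting $g_i$ satisfies $g_i[x]=G(h_i[x],R_i[x])$.

Let the $m$ coordinates of $R_i$ be independent uniform polynomials $V_i\to\Fp\cong\bbU_1$ of degree at most $q2^d$ that vanish at $0$. By interpolation, the values of $R_i$ at any $q2^d$ or fewer distinct nonzero points are independent and uniform. With probability $1-o(1)$, the $2^d$ vertices $v$ of a random cube in $V_i$ span distinct lines. For such a cube, the patterns $R_i[v]$ are independent and uniform in $\Omega$. Therefore
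\[
\E_{R_i}\sum_{a,\sigma}\bigl\|h_i^a\,(g_i^\sigma-\kappa'(\sigma\mid a))\bigr\|_{U^d}^{2^d}=o(1).
\]
Fix $R_i$ for which the sum is at most its expectation.
\end{proof}

\section{Lifting colorings}\label{sec:lifting}

We first lift colorings over a closed factor, then over a function that may be perturbed in the Gowers norm, and finally over the function itself.

\begin{lemma}\label{lem:extend}
Let $\bfP$ be a closed factor on a growing space $\bfV$, and let $(\bar\bfP,\bar\bfh)$ be a function limit with $\bar\bfP\sim\bfP$. There is $\bfh$ on $\bfV$ with $(\bfP,\bfh)\sim(\bar\bfP,\bar\bfh)$ such that $h_i$ lies in the support of $\mu_{n_i}(\bar\bfh)$ for most $i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:closed}(ii), for most $i$ we can draw $(\alpha,h_i)$ from $\mu_{n_i}(\bar\bfP,\bar\bfh)$ conditioned on $\alpha=P_i$. Fix a real function $\phi$ of patterns on $\K^k$. Put
\[
\xi_i=\E_{x\in V_i^k}\phi((P_i,h_i)[x]),\qquad \xi=\LE_y\phi((\bar\bfP,\bar\bfh)[y]).
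\]
Let $\psi(a)$ be the conditional expectation of $\phi((\bar\bfP,\bar\bfh)[y])$ given $\bar\bfP[y]=a$. By Lemma~\ref{lem:closed}(iii), for linearly independent $x$ the expectation of $\phi((P_i,h_i)[x])$ is $\psi(P_i[x])$. Since $\bfV$ is growing and $\bfP\sim\bar\bfP$, the expectation of $\xi_i$ tends to $\LE_x\psi(\bfP[x])=\xi$.

The square $\xi_i^2$ is an average of the same kind over $2k$-frames, so its expectation tends to $\xi^2$. Thus $\xi_i\to\xi$ in probability along $\omega$, for every $\phi$. It follows that the expectation of $\rho((P_i,h_i),(\bar\bfP,\bar\bfh))$ tends to zero. For each $i$, fix an outcome of positive probability for which this distance is at most its expectation.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $\bff$ be a function limit on a growing space $\bfV$, and let $(\tilde\bff,\tilde\bfg)$ satisfy $\tilde\bff\sim\bff$. For all $d$ and $\epsilon>0$ there is $(\hat\bff,\hat\bfg)\sim(\tilde\bff,\tilde\bfg)$ on $\bfV$ with $\gamma^d(\bff,\hat\bff)\le\epsilon$. Moreover, $\hat g_i$ lies in the support of $\mu_{n_i}(\tilde\bfg)$ for most $i$.
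\end{lemma}
\begin{proof}
By Lemma~\ref{lem:complete}, choose a closed factor $\bfP$ with $\|\bff^\sigma-\bff^\sigma_\bfP\|_{U^d}\le\epsilon/2$ for all $\sigma$. Lemma~\ref{lem:amalgam} gives $(\bar\bff,\bar\bfP,\bar\bfg)$ with $(\bar\bff,\bar\bfP)\sim(\bff,\bfP)$ and $(\bar\bff,\bar\bfg)\sim(\tilde\bff,\tilde\bfg)$. Lemma~\ref{lem:extend} gives $(\hat\bff,\hat\bfg)$ on $\bfV$ with $(\bfP,\hat\bff,\hat\bfg)\sim(\bar\bfP,\bar\bff,\bar\bfg)$ and with the support property. Since $(\hat\bff,\bfP)\sim(\bff,\bfP)$, we also have $\|\hat\bff^\sigma-\bff^\sigma_\bfP\|_{U^d}\le\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:lifting}]
If the theorem fails for some $\epsilon$, take counterexamples with $\eta=1/i$ and $n_0=i$. They form function limits $\bff$, on a growing space $\bfV$, and $\tilde\bfh=(\tilde\bff,\tilde\bfg)$, with $\bff\sim\tilde\bff$. By Lemma~\ref{lem:count}, it suffices for a contradiction to find, for every $d$, function limits $\bfg$ and $(\hat\bff,\hat\bfg)\sim\tilde\bfh$ on $\bfV$ with $\gamma^d((\bff,\bfg),(\hat\bff,\hat\bfg))$ arbitrarily small.

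Fix $\theta>0$. Apply Lemma~\ref{lem:complete} to $\tilde\bfh$, with order $d$ and error $\theta$, to obtain a factor $\tilde\bfQ$. Let $\kappa$ be the conditional law of $\tilde\bfg[x]$ given $(\tilde\bfQ,\tilde\bff)[x]$. For $\sigma\in\Sigma^\K$ and $\tau\in\Sigma'^{\K}$, put
\[
\tilde\bfk(x)=\kappa(\tau\mid\tilde\bfQ[x],\sigma),\qquad \mathbf{u}_{\sigma,\tau}=\tilde\bfh^{(\sigma,\tau)}-\tilde\bfh^{(\sigma,\tau)}_{\tilde\bfQ}.
\]
Outside a set of probability zero, $\tilde\bfh^{(\sigma,\tau)}_{\tilde\bfQ}=\tilde\bfk\sum_{\tau'}\tilde\bfh^{(\sigma,\tau')}_{\tilde\bfQ}$. Consequently
\begin{equation}\label{eq:source}
\|\tilde\bff^\sigma\tilde\bfk-\tilde\bff^\sigma\tilde\bfg^\tau\|_{U^d}=\Bigl\|\tilde\bfk\sum_{\tau'}\mathbf{u}_{\sigma,\tau'}-\mathbf{u}_{\sigma,\tau}\Bigr\|_{U^d}\le(|\Sigma'|^q+1)\theta .
\end{equation}

Let $M$ be the order of the finite group in which $\tilde\bfQ[x]$ takes values, and let $d'\ge d$ exceed the degree of $\tilde\bfQ$. Lemma~\ref{lem:approx} gives $(\hat\bff,\hat\bfg,\bfQ)\sim(\tilde\bff,\tilde\bfg,\tilde\bfQ)$ on $\bfV$ with $\gamma^{d'}(\bff,\hat\bff)\le\theta/M$. By the support property, the components of $\bfQ$ are polynomials of degree less than $d'$. Put $\bfk(x)=\kappa(\tau\mid\bfQ[x],\sigma)$. Then~\eqref{eq:source} transfers to
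\[
\|\hat\bff^\sigma\bfk-\hat\bff^\sigma\hat\bfg^\tau\|_{U^d}\le(|\Sigma'|^q+1)\theta .
\]
The function $\bfk$ is a combination of at most $M$ phases of degree less than $d'$, with coefficients of modulus at most one. Hence
\[
\|\bff^\sigma\bfk-\hat\bff^\sigma\bfk\|_{U^d}\le M\,\|\bff^\sigma-\hat\bff^\sigma\|_{U^{d'}}\le\theta .
\]
Finally, apply Lemma~\ref{lem:round} to $(\bfQ,\bff)$ and $\kappa$ with error $\theta/M$. Summing over the values of $\bfQ[x]$, we obtain $\bfg$ with $\|\bff^\sigma\bfg^\tau-\bff^\sigma\bfk\|_{U^d}\le\theta$ for all $\sigma,\tau$. The last three bounds give $\gamma^d((\bff,\bfg),(\hat\bff,\hat\bfg))\le(|\Sigma'|^q+3)\theta$.
\end{proof}

\section{The overlay metric}\label{sec:metric}

\subsection{Equivalence with convergence of statistics}

\begin{lemma}\label{lem:easy}
For $d\ge q^k$ we have $\rho_k\le C_k\delta^d$, and hence $\rho\le C_k\delta^d+2^{-k}$.
\end{lemma}
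\begin{proof}
If $f$ and $g$ agree along $S$, then $f[x]=g[y]$ for every $d$-frame $(x,y)$ of $S$. So $\rho_k(f,g)\le\rho_d(f,g)\le\dis_d(S)$. Together with Lemma~\ref{lem:count}, this shows that the pseudometric $\rho_k/C_k$ satisfies both constraints in the definition of $\delta^d$.
\end{proof}

In the other direction, one overlay and two perturbations are enough.

\begin{theorem}\label{the:inverse}
For all $d$ and $\epsilon>0$ there are $\eta>0$ and $n_0$ such that the following holds. Let $f:V\to\Sigma$ and $g:W\to\Sigma$ have dimension at least $n_0$, with $\rho(f,g)\le\eta$. Then there are $f':V\to\Sigma$ and $g':W\to\Sigma$ that agree along an overlay $S$, with
\[
\gamma^d(f,f')\le\epsilon,\qquad\dis_d(S)\le\epsilon,\qquad\gamma^d(g',g)\le\epsilon .
\]
\end{theorem}
\begin{proof}
Otherwise a sequence of counterexamples gives $\bff\sim\bfg$ on growing spaces $\bfV$ and $\bfW$. Let $\theta=\epsilon/4$. Choose a factor $\bfP_0$ with $\|\bff^\sigma-\bff^\sigma_{\bfP_0}\|_{U^d}\le\theta$ for all $\sigma$. Apply Lemma~\ref{lem:round}, with small enough error, to the conditional law of $\bff[x]$ given $\bfP_0[x]$. This gives $\bff'$ with $\gamma^d(\bff,\bff')\le2\theta$, where $\bff'(x)$ is a function of $(\bfP_0,\bfR)[x]$ for a factor $\bfR$. Let $\bfP$ be a closed factor containing $\bfP_0$ and $\bfR$, and write $\bff'(x)=\Gamma(\bfP[x])$.

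By Lemma~\ref{lem:approx} on $\bfW$, there is $(\hat\bfg,\bfQ)\sim(\bff,\bfP)$ with $\gamma^d(\bfg,\hat\bfg)\le\theta$. Put $\bfg'(y)=\Gamma(\bfQ[y])$. Then $\gamma^d(\hat\bfg,\bfg')=\gamma^d(\bff,\bff')$, so $\gamma^d(\bfg,\bfg')\le3\theta$. For most $i$, the set
\[
S_i=\{(x,y)\in V_i\times W_i:P_i[x]=Q_i[y]\}
\]
is an overlay along which $f_i'$ and $g_i'$ agree. Its $d$-frames are the pairs of $d$-frames with $P_i[x]=Q_i[y]$. Put $c_i=\sum_\alpha\mu_d(P_i)(\alpha)\,\mu_d(Q_i)(\alpha)$. The first component of a random $d$-frame of $S_i$ has statistical distance
\[
\frac12\sum_\alpha\mu_d(P_i)(\alpha)\,\Bigl|\frac{\mu_d(Q_i)(\alpha)}{c_i}-1\Bigr|
\]
from uniform. By Lemma~\ref{lem:closed}(i), both $\mu_d(P_i)$ and $\mu_d(Q_i)$ tend to the uniform distribution on $X_d$, so this distance tends to zero. The second component is symmetric. Thus most of the counterexamples satisfy the conclusion, a contradiction.
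\end{proof}

\begin{corollary}\label{cor:cauchy}
A sequence is Cauchy in $\rho$ if and only if it is Cauchy in $\delta^d$ for every $d$. Every sequence has such a subsequence.
\end{corollary}
\begin{proof}
Blowing up changes neither $\rho$ nor $\delta^d$, so the first statement follows from Lemma~\ref{lem:easy} and Theorem~\ref{the:inverse}. For the second, pass diagonally to a subsequence along which every $\mu_k$ converges.
\end{proof}

\subsection{Affine maps are not enough}\label{sec:counter}

Let $\K=\Fp$, let $Q_r=x_1x_2+\dots+x_{2r-1}x_{2r}$, and let $f_r:\Fp^{2r}\to\{0,1\}$ be the indicator of $\{Q_r=0\}$.

\begin{proof}[Proof of Proposition~\ref{pro:counter}]
Let $r\ne s$ be positive even integers, and let $A,B$ be affine surjections from a common space onto $\Fp^{2r}$ and $\Fp^{2s}$. Put $Q=Q_r\circ A$ and $Q'=Q_s\circ B$. The bilinear forms $D_yD_zQ$ and $D_yD_zQ'$ have ranks $2r$ and $2s$. So for every $a\in\Fp$, the bilinear form of $aQ'-Q$ has rank at least $2\min(r,|r-s|)\ge4$. For a nontrivial additive character $\chi$ of $\Fp$, this gives $|\E\chi(aQ'-Q)|\le p^{-2}$. Now $f_s\circ B=\E_a\chi(aQ')$, while $\E(f_r\circ A)\chi(-Q)=\Pr[Q=0]\ge1/p$. Therefore
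\begin{equation}\label{eq:far}
\bigl|\E(f_r\circ A-f_s\circ B)\chi(-Q)\bigr|\ge p^{-1}-p^{-2}\ge p^{-2}.
\end{equation}
The left side is at most the $U^3$ norm of the difference, so $\upsilon^3(f_r,f_s)\ge p^{-2}$. Define
\[
\pi(f)=\min\Bigl\{1,\ p^2\inf_{r\in\{4,8,12,\dots\}}\upsilon^3(f,f_r)\Bigr\}.
\]
This parameter is affine-invariant and Lipschitz in $\upsilon^3$. It equals $0$ on $f_r$ for $r\equiv0\pmod4$, and $1$ for $r\equiv2\pmod4$.

The restriction of $Q_r$ along a random affine or linear map from $\Fp^k$ is a sum of $r$ independent, identically distributed polynomials, each of which is zero with positive probability. This is an aperiodic random walk on a finite group, so its law converges as $r\to\infty$. The map is injective with probability tending to one. Hence the output distribution of any oblivious rule on $f_r$ converges, and $\pi$ is not estimable.
\end{proof}

The example also refutes the compactness of $\upsilon^3$ and Theorems~1.2 and~4.2 of~\cite{Y16}. For Theorem~1.2, take the property of being $f_r\circ A$ with $4\mid r$ and $A$ an affine surjection. It is closed under blowing up, and its members are functions of one quadratic polynomial. By~\eqref{eq:far}, $f_s$ is $p^{-2}$-far from it when $s\equiv2\pmod4$, so it is not testable. The error enters in Lemma~4.6 of~\cite{Y16}, which bounds $\|\e(P)\|_{U^d}$ for every high-rank $P$ of degree at most $d$. This norm equals $1$ when the degree is less than $d$.

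\section{Characterization of Estimable Parameters}\label{sec:char}

Call a parameter \emph{continuous} if for every $\epsilon>0$ there are $\eta>0$ and $n_0$ such that $|\pi(f)-\pi(g)|\le\epsilon$ whenever $\rho(f,g)\le\eta$ and both dimensions are at least $n_0$. The next lemma is the analogue of a criterion for graphs~\cite{BCLSV}; compare also~\cite[Theorem~5.1(c)]{Y16}.

\begin{lemma}\label{lem:continuous}
A linear-invariant parameter is estimable if and only if it is continuous.
\end{lemma}
\begin{proof}
Take a rule with error $\epsilon/2$ that reads $k$-frames. If $\rho_k(f,g)\le1/10$ and the dimensions are large, its output distributions on $f$ and $g$ are within statistical distance $1/5$. The intervals $\pi(f)\pm\epsilon/2$ and $\pi(g)\pm\epsilon/2$ have probability at least $2/3$ under the respective distributions, so they intersect.

Conversely, suppose $\pi$ is continuous. By Lemma~\ref{lem:sample}, for large $m$ we have $|\pi(f)-\pi(f[x])|\le\epsilon$ with probability at least $0.9$ over $x\in V^m$, for all $f$ of large dimension. Conditioning on linear independence changes this probability by $o(1)$. So the rule that outputs $\pi(f[x])$ works.
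\end{proof}

For affine-invariant $\pi$, this also justifies the remark in the introduction about affine sampling. The first half of the proof applies to a rule that reads an affine $k$-dimensional subspace, since its output distribution is determined by $\mu_{k+1}(f)$ up to $o(1)$. Conversely, a random affine subspace is a random linear subspace for a random translate of $f$, and this translate has the same value of $\pi$.

\begin{lemma}\label{lem:max}
If $\pi'$ is a continuous parameter over $\Sigma\times\Sigma'$, then $\max_g\pi'(f,g)$ and $\min_g\pi'(f,g)$ are continuous parameters of $f$.
\end{lemma}
\begin{proof}
Let $f,\tilde f$ have large dimension and small $\rho$-distance, and let $\tilde g$ be optimal for $\tilde f$. By Theorem~\ref{the:lifting} and the continuity of $\pi'$, there is $g$ with $|\pi'(f,g)-\pi'(\tilde f,\tilde g)|\le\epsilon$. Now exchange the roles of $f$ and $\tilde f$.
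\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
By Lemma~\ref{lem:continuous} we may replace (a) by continuity.

(a) $\Rightarrow$ (b): By Corollary~\ref{cor:cauchy} the sequence is Cauchy in $\rho$, so $(\pi(f_i))$ is Cauchy.

(b) $\Rightarrow$ (a): If $\pi$ is not continuous, there are $\epsilon>0$ and functions $f_i,g_i$ of dimension at least $i$ with $\rho(f_i,g_i)\le1/i$ and $|\pi(f_i)-\pi(g_i)|>\epsilon$. Pass to a subsequence along which $(f_i)$ is Cauchy in $\rho$. By Corollary~\ref{cor:cauchy}, the sequence $f_1,g_1,f_2,g_2,\dots$ violates (b).

(a) $\Rightarrow$ (c): Either hypothesis in (c) gives $\delta^d(f,g)\le\eta$. By Lemma~\ref{lem:easy}, suitable $d$ and $\eta$ make $\rho(f,g)$ as small as we wish.

(c) $\Rightarrow$ (a): Take $d,\eta$ from (c), and apply Theorem~\ref{the:inverse} with error $\eta$. If $\rho(f,g)$ is small and the dimensions are large, then $\pi$ changes by at most $\epsilon$ at each step of the chain $f,f',g',g$.

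(a) $\Rightarrow$ (d): Let $\Sigma'$ have one letter. By continuity and Lemma~\ref{lem:sample}, we have $|\pi(f)-\E_{x\in V^k}\pi(f[x])|\le\epsilon$ when $k$ and $\dim f$ are large.

(d) $\Rightarrow$ (a): The parameter $\E_x\phi((f,g)[x])$ is Lipschitz in $\rho$, so its maximum over $g$ is continuous by Lemma~\ref{lem:max}. A parameter that can be approximated in this way for every $\epsilon$ is continuous.
\end{proof}

The assumption of obliviousness can be removed by comparing only functions of equal dimension.

\begin{corollary}\label{cor:adaptive}
A linear-invariant parameter can be estimated with a number of queries depending only on $\epsilon$, by an adaptive algorithm that knows $n$, if and only if condition (c) holds for pairs $f,g$ with the same domain.
\end{corollary}
\begin{proof}
The chain in Theorem~\ref{the:inverse} preserves the domains. So the restricted condition (c) is equivalent to continuity restricted to pairs with the same domain.

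Run a $k$-query algorithm on $f\circ A$ for uniform $A\in\mathrm{GL}_n(\K)$. We can reveal $A$ gradually from a random linearly independent $k$-frame $z$: whenever a query leaves the span of the earlier ones, its image is the next vector of $z$. The output is therefore a randomized function of $n$ and $f[z]$, and the first half of the proof of Lemma~\ref{lem:continuous} gives restricted continuity.

Conversely, assume restricted continuity. The algorithm estimates $\mu_k(f)$ by sampling, for a large constant $k$. It then outputs $\pi(g)$ for a function $g$ on $\K^n$ whose distribution $\mu_k(g)$ is closest to the estimate. With probability at least $2/3$, the distance $\rho(f,g)$ is small enough.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{the:testing}]
Suppose first that $\caP$ is testable. We show that $\dist(\cdot,\caP)$ is continuous. Fix $\epsilon>0$, and let the tester for $\epsilon$ read $k$-frames. Let $f,\tilde f$ have large dimension and small $\rho$-distance. By symmetry it suffices to prove $\dist(f,\caP)\le\dist(\tilde f,\caP)+2\epsilon$. This is trivial if $\caP$ has no member on the domain of $\tilde f$. Otherwise let $\tilde g\in\caP$ be closest to $\tilde f$. Theorem~\ref{the:lifting} gives $g$ with
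\[
\rho_k(g,\tilde g)\le1/10,\qquad\Pr[f\ne g]\le\Pr[\tilde f\ne\tilde g]+\epsilon .
\]
The tester accepts $g$ with probability at least $2/3-1/10-o(1)>1/3$. So $\dist(g,\caP)<\epsilon$, and the inequality follows.

If $\caP$ is the projection of a testable property $\caQ$, then $\dist(f,\caP)=\min_g\dist((f,g),\caQ)$. This is continuous by the first part and Lemma~\ref{lem:max}.
\end{proof}

For Theorem~\ref{the:hereditary}, we fix one term $f_i$ of a sequence of counterexamples and only afterwards choose a much finer factor. A conditioned sample of that factor tells us which values are safe on each line, including the lines on which the coarse factor vanishes.

\begin{proof}[Proof of Theorem~\ref{the:hereditary}]
Suppose the theorem fails for some $\epsilon\le1$. For every $i$ there is then an $\epsilon$-far function $f_i$, of dimension $n_i\ge i$, whose restriction to a random $i$-dimensional subspace lies in $\caH$ with probability more than $1/3$. By heredity, $\mu_k(\bff)(\caH)\ge1/3$ for all $k$. Heredity and independence also give $\mu_{mk}(\bff)(\caH)\le\mu_k(\bff)(\caH)^m$. Therefore $\mu_k(\bff)(\caH)=1$ for all $k$.

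Put $N=|\Sigma|^q$ and $\eta=\epsilon/(10N)$. Let $\bfP$ be closed and $\eta$-complete for $\bff$. Fix $i$ such that Lemma~\ref{lem:closed}(ii) holds, $f_i(0)=\bff(0)$, and
\begin{equation}\label{eq:close}
\rho_1\bigl((f_i,P_i),(\bff,\bfP)\bigr)\le\eta .
\end{equation}
Write $n=n_i$ and $d=q^n$. For a number $\theta>0$ to be chosen, take a factor $\bfQ\supseteq\bfP$ with $\|\bff^\sigma-\bff^\sigma_\bfQ\|_{U^d}\le\theta$ for all $\sigma$. Let $\kappa$ be the conditional law of $\bff[y]$ given $\bfQ[y]$.

Let $\beta$ be a pattern of $\bfQ$ on $\K^n$. Call $g:\K^n\to\Sigma$ \emph{admissible} for $\beta$ if $\kappa(g[t]\mid\beta[t])\ge\eta$ for all $t\in\Lambda_n$. Call $\beta$ \emph{bad} if some admissible $g$ is not in $\caH$. For $g\notin\caH$ we have $\mu_n(\bff)(g)=0$, so Lemma~\ref{lem:count} gives
\[
\LE_{x}\prod_{t\in\Lambda_n}\kappa\bigl(g[t]\mid\bfQ[t\cdot x]\bigr)\le q^n\theta .
\]
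The bad patterns thus have $\mu_n(\bfQ)$-measure at most $(|\Sigma|/\eta)^{q^n}q^n\theta$. Choose $\theta$ to make this less than $1/(2|X_n|)$. Now draw $\beta$ from $\mu_n(\bfQ)$, conditioned on its $\bfP$-components being equal to $P_i$. By Lemma~\ref{lem:closed}, this event has probability $1/|X_n|$. So $\beta$ is bad with probability less than $1/2$.

Define $g$ line by line. For $t\in\Lambda_n$, set $g[t]=f_i[t]$ if $\kappa(f_i[t]\mid\beta[t])\ge\eta$. Otherwise let $g[t]$ be a most likely pattern under $\kappa(\cdot\mid\beta[t])$, which has probability at least $1/N\ge\eta$. All these patterns take the value $\bff(0)$ at the origin, so $g$ is well defined and admissible.

To bound the number of changes, put
\[
w(\sigma,a)=\LP_y\bigl[\bff^\sigma_\bfQ(y)<\eta\bigm|\bfP[y]=a\bigr]
\]
for $a\in X_1$, and $w=0$ otherwise. By Lemma~\ref{lem:closed}(iii) and the equivariance of $\kappa$, we have $\Pr_\beta[g(t)\ne f_i(t)]\le w(f_i[t],P_i[t])$ for every $t\ne0$. There is no change at $t=0$. By~\eqref{eq:close} and $\eta$-completeness, the expected fraction of changes is at most
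\[
\eta+\LE_yw(\bff[y],\bfP[y])=\eta+\sum_\sigma\LE\,\bff^\sigma_\bfP\,1[\bff^\sigma_\bfQ<\eta]
\le\eta+\sum_\sigma\bigl(\eta+\|\bff^\sigma_\bfP-\bff^\sigma_\bfQ\|_2\bigr)\le3N\eta=0.3\,\epsilon .
\]
By Markov's inequality, some $\beta$ is not bad and changes less than an $\epsilon$-fraction of the values. The corresponding $g$ lies in $\caH$, contradicting the assumption that $f_i$ is $\epsilon$-far.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

Once affine maps are replaced by overlays, the Gowers norm gives metrics that characterize the estimable linear-invariant parameters over every finite field. The underlying conditioning argument also transfers colorings and repairs violations of hereditary properties. Several questions remain.
\begin{itemize}
\itemsep=0pt
\item What are the bounds in Theorem~\ref{the:lifting}? In high characteristic, a quasipolynomial inverse theorem~\cite{Mil} is now available as a starting point.
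\item How many additional queries does distance estimation require, compared with testing? For dense graphs the loss is polynomial~\cite{CS}.
\item Do the results extend to free modules over finite rings such as $\bbZ/4\bbZ$? The proof of Lemma~\ref{lem:count} uses division.
\end{itemize}

\end{document}
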